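\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\SL}{\operatorname{SL}}
\newcommand{\EL}{\operatorname{EL}}
\newcommand{\Cay}{\operatorname{Cay}}
\newcommand{\actson}{\curvearrowright}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\rL}{\mathord{\text{\rm L}}}
\newcommand{\M}{\mathord{\text{\rm M}}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\begin{center}
{\LARGE\bf Rigid equivalence relations need not\\[1ex] come from rigid actions}
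\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}\noindent
An ergodic probability measure preserving equivalence relation $\cR$ on $X$ is rigid when $\rL^\infty(X)\subset \rL\cR$ has Popa's relative property (T). Ioana, and Ioana and Vaes, asked whether this forces a non-free action generating $\cR$ to be rigid. We show that it does not, and that the action can even be profinite. In a first family of examples, $\rL\cR$ has property (T). In a second example, the acting group is $\F_2$ and $\cR$ has the Haagerup property, so that $\rL\cR$ is an HT factor.
\end{abstract}

\section*{Introduction}

Popa asked for an ergodic theoretic description of rigidity for probability measure preserving (pmp) actions and equivalence relations. Ioana \cite{Io09} found one for actions, and proved that his condition is sufficient for the rigidity of an equivalence relation. Whether it is also necessary was left open in \cite[Remark 4.6]{Io09} and again in \cite{IV10}. Equivalently: if the orbit equivalence relation of an ergodic pmp action is rigid, must the action be rigid?

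We answer this question negatively with actions that are profinite, and hence as far from rigid as an action can be. Theorem \ref{thm.T} gives explicit profinite actions whose orbit equivalence relation $\cR$ has a II$_1$ factor $\rL\cR$ with property (T). Theorem \ref{thm.HT} shows that property (T) groups are not needed for this: $\F_2$ has a profinite action whose orbit equivalence relation is rigid and has the Haagerup property. So the criterion fails within Popa's class of HT Cartan subalgebras. In this second example, rigidity comes from Kesten's spectral gap for the $4$-regular tree, applied to the stabilizers of the action.

Let $(M,\tau)$ be a tracial von Neumann algebra and $\cH$ a Hilbert $M$-$M$-bimodule. A vector $\xi\in\cH$ is \emph{tracial} if it implements $\tau$ for both the left and the right action. For a von Neumann subalgebra $A\subset M$, we write $P_A$ for the projection onto the \emph{$A$-central} vectors, i.e.\ those commuting with $A$.

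\begin{definition}[\cite{Po01}]
The inclusion $A\subset M$ is \emph{rigid} if $\|\xi_n-P_A\xi_n\|\to 0$ for every bimodule and every sequence of tracial vectors $\xi_n$ with $\|x\xi_n-\xi_nx\|\to0$ for all $x\in M$. A pmp action $\Gamma\actson(X,\mu)$ is \emph{rigid} if $\rL^\infty(X)\subset\rL^\infty(X)\rtimes\Gamma$ is. A countable pmp equivalence relation $\cR$ on $(X,\mu)$ is \emph{rigid} if $\rL^\infty(X)\subset\rL\cR$ is.
\end{definition}

A II$_1$ factor $M$ has property (T) in the sense of Connes and Jones exactly when $M\subset M$ is rigid. If $\cR$ is the orbit equivalence relation of $\Gamma\actson(X,\mu)$, then $\rL\cR$ is generated by $\rL^\infty(X)$ and unitaries $(u_g)_{g\in\Gamma}$ that implement the action. In contrast with the crossed product, $u_g 1_{\operatorname{Fix}g}=1_{\operatorname{Fix}g}$ and $\tau(au_g)=\int_{\operatorname{Fix}g}a\,d\mu$.

Ioana's condition \cite[Theorem 0.3]{Io09} forbids sequences of probability measures $\nu_n$ on $X\times X$ that have both marginals equal to $\mu$, give no mass to the diagonal, satisfy $\int f(x)f'(y)\,d\nu_n\to\int ff'\,d\mu$ for all $f,f'\in\rL^\infty(X)$, and are asymptotically invariant in total variation under the diagonal action. It characterizes rigid ergodic actions, and it implies that the orbit equivalence relation is rigid \cite[Proposition 0.2]{Io09}.

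\begin{definition}[\cite{Jo05}]
We say that $\cR$ has the \emph{Haagerup property} if there are positive definite Borel functions $\varphi_n$ on $\cR$, equal to $1$ on the diagonal and converging pointwise to $1$, such that the sets $\{|\varphi_n|>\eps\}$, $\eps>0$, have finite measure in $\cR$.
\end{definition}

When $\cR$ is ergodic, rigid and has the Haagerup property, $\rL^\infty(X)\subset\rL\cR$ is an HT Cartan subalgebra, and even an HT$_s$ one, in the sense of \cite[Definition 6.1]{Po01}.

The fact that the unitaries $u_g$ of a sufficiently non-free action can generate all of $\rL\cR$ goes back to Vershik \cite{Ve12} and to Dudko and Grigorchuk \cite{DG18}. The earlier work closest to Theorem \ref{thm.T} is \cite{CDI23}, where representations of wreath-like product groups are used to construct property (T) factors, including factors of equivalence relations. Our groups are instead elementary matrix groups over rings of the kind used by Kassabov \cite{Ka07}. Theorem \ref{thm.HT} relies on Osajda's small cancellation labellings \cite{Os20}, and its inductive scheme is modelled on \cite{Os18}. The walls come from \cite{AGS12,Wi21}. Lemma \ref{lem.walls} adapts the properness arguments of \cite{AO14,Os20}; we prove it because we need it for all subfamilies of a family of relators chosen along the way.

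\section*{Actions inside a profinite equivalence relation are not rigid}

An ergodic action $\Gamma\actson(X,\mu)$ is \emph{profinite} if it is an inverse limit of transitive actions on finite sets $X_k$ with their uniform measures. We write $x_k\in X_k$ for the image of $x\in X$. The next lemma combines the weak compactness of Ozawa and Popa \cite{OP10} with a bimodule from \cite{Io09}.

\begin{lemma}\label{lem.prof}
Let $\cR$ be the orbit equivalence relation of an ergodic profinite action $\Gamma\actson(X,\mu)$. Let $\Lambda\actson(X,\mu)$ be any pmp action of a countable group whose orbits lie in $\cR$-classes. Then no diffuse von Neumann subalgebra $B\subset\rL^\infty(X)$ is rigid in $\rL^\infty(X)\rtimes\Lambda$.
\end{lemma}

\begin{proof}
Put $D_k=\{(x,y)\mid x_k=y_k\}$, $\xi_k=|X_k|^{1/2}1_{D_k}$ and $\nu_k=\xi_k^2\cdot(\mu\times\mu)$. The marginals of $\nu_k$ equal $\mu$. By martingale convergence, $\int|a(x)-a(y)|^2\,d\nu_k\to0$ for all $a\in\rL^\infty(X)$.

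Given $h\in\Lambda$, partition $X$ into sets $(U_g)_{g\in\Gamma}$ with $hx=gx$ on $U_g$. Since $\nu_k(U_g\times U_g)\to\mu(U_g)$, we have $\nu_k(\bigcup_gU_g\times U_g)\to1$. Since $D_k$ is $\Gamma$-invariant, it follows that $\langle\xi_k\circ(h\times h),\xi_k\rangle\to1$.

View $\cH=\rL^2(\rL^\infty(X\times X)\rtimes\Lambda)$ as a bimodule over $\rL^\infty(X)\rtimes\Lambda$, using the first variable on the left and the second on the right. The vectors $\xi_k\in\cH$ are tracial, and we have just shown that they are almost central. If $\sum_hf_hu_h\in\cH$ is $B$-central and $b\in B$, then $f_h$ is supported on $\{(x,y)\mid b(x)=b(h^{-1}y)\}$. This is a null set when $b$ has a non-atomic distribution. So $P_B=0$.
\end{proof}

\section*{Examples where the II$_1$ factor has property (T)}

Put $K=\Z/2\Z$. Let $\cP$ be the set of pairs $i=(m_i,c_i)$ with $m_i\geq1$ and $c_i\in\M_{m_i}(K)$. Let $a_i=\sum_{r<m_i}e_{r+1,r}\in\M_{m_i}(K)$ and let $b_i$ be its transpose. Denote by $R$ the unital subring of $\prod_{i\in\cP}\M_{m_i}(K)$ generated by $a=(a_i)$, $b=(b_i)$ and $c=(c_i)$. We consider the group generated by the elementary $3\times3$ matrices over $R$,
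$$\Gamma=\EL_3(R)\subset\prod_{i\in\cP}G_i\;,\qquad\text{where}\quad G_i=\SL(3m_i,K)\;.$$
By \cite[Theorem 1.1]{EJ10}, $\EL_3$ of any finitely generated unital ring has property (T). The group $G_i$ acts $2$-transitively on $Y_i=K^{3m_i}-\{0\}$, a set with $n_i=8^{m_i}-1$ elements. For an infinite subset $J\subset\cP$, equip $X_J=\prod_{i\in J}Y_i$ with the product of the uniform measures. Let $\cR_J$ be the orbit equivalence relation of $\Gamma\actson X_J$.

\begin{theorem}\label{thm.T}
Let $J\subset\cP$ be infinite.
\begin{enumerate}
\item The action $\Gamma\actson X_J$ is ergodic and profinite. In particular, no pmp action generating $\cR_J$ is rigid.
\item If $\sum_{i\in J}1/n_i<\infty$, then $\rL\cR_J$ has property (T). In particular, $\cR_J$ is rigid.
\item If $\sum_{i\in J}1/n_i=\infty$, then $\rL\cR_J$ has property Gamma and $\cR_J$ is not rigid.
\end{enumerate}
The second case occurs if $J$ contains one index for each value of $m_i$. The third occurs for $J=\cP$.
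\end{theorem}

\begin{proof}
1.\ We first show that $\bigoplus_iG_i\subset\Gamma$. In a coordinate of size $m$, we have $1-ab=e_{11}$ and $1-ba=e_{mm}$. Hence, for $1\leq r,s\leq k$, the element
$$E_{rs}=a^{r-1}(1-ab)\,b^{k-1}(1-ba)\,a^{k-1}b^{s-1}\in R$$
equals $e_{rs}$ in the coordinates of size $k$ and vanishes in all others. In a coordinate $i$ of size $k$, the element $\sum_tE_{tr}\,c\,E_{st}$ is the scalar $(c_i)_{rs}$. Products of these central idempotents and their complements isolate any single coordinate of size $k$. So $R$ contains $\bigoplus_i\M_{m_i}(K)$. Since $\EL_3(\M_{m_i}(K))=G_i$, we get $\bigoplus_iG_i\subset\Gamma$. Thus $\Gamma$ is transitive on every finite product of the $Y_i$, and Lemma \ref{lem.prof} applies.

For the other two statements, write $M=\rL\cR_J$ and $A=\rL^\infty(X_J)$. The subrelation that only changes the coordinate $i\in J$ gives a unital copy $M_i\subset M$ of $\operatorname{B}(\ell^2(Y_i))$. The $M_i$ commute and generate their infinite tensor product $P$, which contains $A$. For $g\in G_i$, the unitary $u_g$ is the corresponding permutation matrix in $M_i$. For $g\in\Gamma$, conjugation by $u_g$ acts on $M_i$ through the $i$-th component of $g$.

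Let $p_i\in M_i$ be the projection onto the constant functions and put $q_i=1-p_i$. Then $p_i$ commutes with all $u_g$, and $E_A(p_i)=1/n_i$. By $2$-transitivity, $q_i\ell^2(Y_i)$ is a non-trivial irreducible representation of $G_i$. Therefore
\begin{equation}\label{eq.corner}
q_iM_iq_i\subset N:=\{u_g\mid g\in\Gamma\}''\;.
\end{equation}

2.\ Let $\xi_n$ be tracial, almost $M$-central vectors. By property (T) of $\Gamma$, we have $\|\xi_n-P_N\xi_n\|\to0$. So $\|x\xi_n-\xi_nx\|\to0$ uniformly on the unit ball of $N$.

Fix $\eps>0$. Choose a finite set $J_0\subset J$ such that $q=\prod_{i\in J-J_0}q_i$ satisfies $\|1-q\|_2<\eps$. Write $P=P_0\otimes P_1$, where $P_0=\bigotimes_{i\in J_0}M_i$ has matrix units $(f_{rs})$ and $P_1$ is generated by the other $M_i$. By \eqref{eq.corner}, $qP_1q\subset N$. For $x$ in the unit ball of $P$, we thus have $\|x-qxq\|_2\leq2\eps$ and $qxq=\sum_{r,s}f_{rs}x_{rs}$ with all $x_{rs}$ in the unit ball of $N$. Since $\xi_n$ is tracial,
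$$\limsup_n\;\sup_{x\in P,\,\|x\|\leq1}\|x\xi_n-\xi_nx\|\leq4\eps\;.$$
As $\eps$ is arbitrary, $\|w\xi_nw^*-\xi_n\|\to0$ uniformly for $w$ in the group $\{vu_g\mid v\in\cU(P),\,g\in\Gamma\}$. This group generates $M$, so $P_M\xi_n$ lies in the closed convex hull of the vectors $w\xi_nw^*$. Hence $\|\xi_n-P_M\xi_n\|\to0$.

3.\ Choose disjoint finite sets $J_n\subset J$ with $\sum_{i\in J_n}1/n_i\geq1$ and put $w_n=\prod_{i\in J_n}(1-2p_i)$. These unitaries commute with all $u_g$, and eventually with each $M_i$. So they form a central sequence. Moreover $E_A(w_n)$ is the scalar $\prod_{i\in J_n}(1-2/n_i)\in(0,e^{-2}]$. Hence $M$ has property Gamma. Also, the $w_n$ are tracial, almost central vectors in $\rL^2(M)$ that stay away from the space $\rL^2(A)$ of $A$-central vectors.
\end{proof}

\section*{A family of small cancellation groups}

An $S$-labelling of a graph assigns to each oriented edge a letter in $S\cup S^{-1}$, with inverse letters for opposite orientations. It is \emph{reduced} if the edges leaving a vertex have distinct labels. Apply \cite[Theorem 2.7]{Os20} to a sequence of $4$-regular graphs whose girth tends to infinity and whose diameter is at most a fixed multiple of the girth. We obtain a finite set $S$, finite connected $4$-regular graphs $(\Omega_i)_{i\in\N}$ with reduced $S$-labellings, and positive integers $L_i\to\infty$ with the following property.
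\begin{itemize}
\item[$(*)$] The label of a reduced path of length at least $L_i$ in $\Omega_i$ is not the label of any other reduced path in $\bigsqcup_j\Omega_j$.
\end{itemize}

Let $F$ be the free group on $S$. Choose finite connected regular covers $\Theta_i'\to\Omega_i$ of girth
$$g_i\geq16\cdot3^{L_i}\geq 48L_i\;.$$
Let $\Theta_i\to\Theta_i'$ be the cover given by the kernel of $\pi_1(\Theta_i')\to H_1(\Theta_i',\Z/2\Z)$. We call such a $\Theta_i$ \emph{admissible}. Reading the labels of closed paths at a base point identifies $\pi_1(\Theta_i)$ with a subgroup $H_i<F$. Since free groups are residually finite, an admissible $\Theta_i$ can be chosen with $H_i$ inside any prescribed finite index normal subgroup of $F$.

For $I\subset\N$, let $N_I$ be the normal closure of $\bigcup_{i\in I}H_i$ in $F$ and put $\Gamma_I=F/N_I$. The cover $\Theta_i\to\Omega_i$ is regular. So by $(*)$, a reduced path of length at least $L_i$ in $\Theta_i$ is determined by its label, up to a deck transformation. The same holds for $\Theta_i'$. Hence both families satisfy the graphical $C'(1/24)$ condition, pieces being counted up to label preserving automorphisms. We use the following known facts.
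\begin{itemize}
\item[(S1)] For $i\in I$, every label preserving map $\Theta_i\to\Cay(\Gamma_I,S)$ is an isometric embedding with convex image \cite[Lemma 2.15]{GS18}. We call such an image $C$ a \emph{relator} and put $g(C)=g_i$, $L(C)=L_i$. By $(*)$, the intersection of $C$ with a different relator has diameter less than $L(C)$.
\item[(S2)] Every closed path in $\Cay(\Gamma_I,S)$ bounds a van Kampen diagram in which each face is mapped onto a simple cycle of a relator $C$, and the interior arcs of that face have length less than $L(C)$ \cite[Lemma 2.4]{GS18}.
\item[(S3)] A \emph{shell} of such a diagram is a face bounded by at most three interior arcs and one subpath of the boundary, its \emph{outer path}. If the boundary is non-trivial and cyclically reduced, there is a shell. If the boundary consists of two reduced paths from $x$ to $y$, neither of which contains the outer path of a shell, the diagram is a \emph{ladder}. This means that it is a linear sequence of cells from $x$ to $y$, each cell being either an edge common to both paths, or a face bounded by a subpath of each path and at most two interior arcs. See \cite[Theorem 9.4]{MW02}, and also \cite[Theorem 2.12]{GS18}.
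\item[(S4)] If $I$ is finite, $\Gamma_I$ is residually finite. Indeed, the $\Theta_i'$ have no separating edges, being finite and $4$-regular. So the hyperbolic group $\Gamma_I$ acts geometrically on a CAT(0) cube complex by \cite[Lemma 2.3]{Os18}, and such groups are residually finite by \cite{Ag13,Wi21}.
\end{itemize}

Two edges of $\Theta_i$ are \emph{parallel} if they have the same image in $\Theta_i'$. Deck transformations preserve parallelism, so the notion makes sense inside each relator. Distinct parallel edges are at distance at least $g_i-1$, because a reduced path in $\Theta_i'$ that repeats an edge has length at least $g_i+1$.

The \emph{walls} of $\Cay(\Gamma_I,S)$ are the classes of the equivalence relation on edges generated by parallelism in all relators. A closed path in a relator crosses each parallelism class an even number of times. By (S2), every closed path in $\Cay(\Gamma_I,S)$ then crosses each wall an even number of times. So we can define $d_W(x,y)$ as the number of walls that a path from $x$ to $y$ crosses an odd number of times. This kernel is $\Gamma_I$-invariant. It is a sum of cut pseudometrics, hence conditionally of negative type.

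\begin{lemma}\label{lem.walls}
Let $I\subset\N$. Denote by $D(r)$ the largest diameter of a graph $\Theta_i$ with $g_i\leq4r$, with $D(r)=0$ if there is none.
\begin{enumerate}
\item If $i\notin I$, then $H_i\cap N_I=\{e\}$.
\item If $x,y\in\Gamma_I$ and $d_W(x,y)=r$, the word distance from $x$ to $y$ is at most $(2D(r)+1)r$.
\end{enumerate}
\end{lemma}

\begin{proof}
1.\ Otherwise, some non-trivial cyclically reduced closed path in $\Theta_i$ has its label in $N_I$. By (S2) and (S3), this cyclic word contains the label of a reduced path of length at least $g_j-3L_j\geq L_j$ in some $\Theta_j$, $j\in I$. This contradicts $(*)$.

2.\ A \emph{chain} is a sequence $e_0,C_1,e_1,\ldots,C_m,e_m$ in which $e_{j-1}$ and $e_j$ are distinct parallel edges of the relator $C_j$. It is \emph{simple} if the $C_j$ are pairwise distinct. By convexity, a geodesic meets a relator in a segment. We call a relator $C$ \emph{long} for the geodesic $\gamma$ if $\gamma\cap C$ has length at least $g(C)/2$.

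\smallskip
{\it Claim 1. If a geodesic $\gamma$ contains a vertex of the first edge and a vertex of the last edge of a simple chain, then $\gamma$ meets every $C_j\cap C_{j+1}$, and every $C_j$ is long for $\gamma$.}

We may assume that $\gamma$ runs from $z_0\in e_0$ to $z_m\in e_m$. Choose vertices $z_j\in C_j\cap C_{j+1}$, $0<j<m$, minimizing $\sum_jd(z_{j-1},z_j)$. Let $P_j\subset C_j$ be a geodesic from $z_{j-1}$ to $z_j$. By (S1),
\begin{equation}\label{eq.long}
|P_j|\geq g(C_j)-1-2L(C_j)\geq g(C_j)/2\;.
\end{equation}
By minimality, the path $P=P_1\cdots P_m$ is reduced. A relator $C\neq C_j$ cannot contain all of $P_j$. So a subpath of $P$ lying in a relator $C$ consists of at most two subpaths shorter than $L(C)$ and, if $C=C_j$, possibly a subpath of $P_j$.

Take a diagram as in (S2) between $P$ and $\gamma$. Consider a face that is mapped to $C$ and has boundary length $\ell\geq48L(C)$. An arc of its boundary that lies on $\gamma$ has length at most $\ell/2$. An arc that lies on $P$ has length at most $\ell/2+2L(C)$. Both numbers are less than $\ell-3L(C)$, so the diagram is a ladder by (S3). In this ladder, the side of the face on $P$ has length at least $\ell/2-2L(C)\geq2L(C)$. Hence $C=C_j$ for some $j$, and that side contains an edge of $P_j$. Give the face the index $j$. Give the index $j$ also to each cell that is an edge of $P_j$.

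The indices do not decrease along the ladder. Every index $j$ occurs, since otherwise $P_j$ would be covered by two faces, each containing fewer than $L(C_j)$ of its edges. Consecutive cells share a vertex of $\gamma$. So $\gamma$ meets each $C_j\cap C_{j+1}$. The estimate \eqref{eq.long} now applies to $\gamma\cap C_j$ as well.

\smallskip
{\it Claim 2. Two edges of a relator $C$ that lie in the same wall are parallel in $C$.}

Take a counterexample joined by a chain of least length, among all relators $C$. If $C_j=C_k$ with $j<k$, minimality shows that $e_j$ and $e_{k-1}$ are parallel in $C_j$, and the chain can be shortened. If $C_j=C$, minimality shows that $e_0,e_{j-1},e_j,e_m$ are all parallel in $C$. So the chain is simple and does not involve $C$. A geodesic from $e_0$ to $e_m$ lies in $C$, and by Claim 1 the relator $C_1$ is long for it. This contradicts (S1).

It follows from Claim 2 that a shortest chain between two edges is simple.

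\smallskip
{\it Claim 3. If $C$ is long for $\gamma$, then at least $g(C)/4$ walls are crossed by $\gamma$ an odd number of times and only inside $C$.}

Put $\sigma=\gamma\cap C$ and identify $C$ with $\Theta_i$. Let $Z$ be the set of edges of $\Theta_i'$ that the projection of $\sigma$ traverses an odd number of times. If $|Z|<g_i$, then $Z$ contains no cycle, so it is a path or empty. It lifts to a path joining the endpoints of $\sigma$, so that $|Z|\geq|\sigma|$. In all cases $|Z|\geq g_i/2$. By Claim 2, $\sigma$ crosses at least $g_i/2$ walls an odd number of times.

Suppose that a wall contains an edge $e$ of $\sigma$ and an edge $f$ of $\gamma$ outside $\sigma$. Take a shortest chain $e_0,C_1,\ldots,C_m,f$ starting at some edge $e_0$ of $C$. It is simple and does not involve $C$. If $e_0\neq e$, put $e,C$ in front of it, as Claim 2 allows. In both cases, Claim 1 shows that the segment $\gamma\cap C_1$ meets $\sigma$ and is too long to lie in $C$. So it contains an endpoint $v$ of $\sigma$. Both $v$ and $e_0$ lie in $C\cap C_1$, so $e_0$ lies in the ball of radius $L_i$ around $v$ in $C$. The two possible balls together have fewer than $4\cdot3^{L_i}\leq g_i/4$ edges. This proves the claim.

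\smallskip
Now let $\gamma$ be a geodesic from $x$ to $y$. For each of the $r$ walls that it crosses an odd number of times, mark the first crossing. An unmarked edge $e$ of $\gamma$ shares its wall with another edge of $\gamma$. By Claim 1, $e$ lies in a long relator $C$. By Claim 3, $g(C)\leq4r$ and $\gamma\cap C$ contains a marked edge. So every edge of $\gamma$ is within $D(r)$ steps of a marked edge.
\end{proof}

\section*{An example with the Haagerup property}

The source of rigidity is the following estimate: a projection almost commutes with a vector as soon as the relations $H_i$ hold under it and fail completely under its complement. The constant does not depend on $i$.

\begin{lemma}\label{lem.gap}
Let $(M,\tau)$ be a tracial von Neumann algebra, $g\mapsto u_g$ a homomorphism from $F$ to $\cU(M)$, and $p\in M$ a projection commuting with all $u_g$. Assume that for some $i$,
$$u_hp=p\quad\text{and}\quad\tau(u_h(1-p))=0\qquad\text{for all}\;\;h\in H_i-\{e\}\;.$$
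Then every vector $\xi$ in every Hilbert $M$-$M$-bimodule $\cH$ satisfies
$$\|p\xi-\xi p\|\leq16\max_{s\in S}\|u_s\xi-\xi u_s\|\;.$$
\end{lemma}

\begin{proof}
Denote the maximum by $\eps$. The formula $\rho(g)\zeta=u_g\zeta u_g^*$ defines a unitary representation of $F$ on $\cK=p\cH(1-p)$. For $h\in H_i$, we have $\rho(h)\zeta=\zeta u_h^*$. The unitaries $u_h(1-p)$ generate a copy of $\rL H_i$, which acts normally on $\cK$. So $\rho|_{H_i}$ is contained in a multiple of the regular representation.

Let $V$ be the vertex set of $\Theta_i$ and $s_{vw}$ the label of the edge from $v$ to $w$. Define the operator $T$ on $\ell^2(V,\cK)$ by
$$(Tf)(v)=\frac14\sum_{w\sim v}\rho(s_{vw})f(w)\;.$$
Let $k_v\in F$ be the label of a path from the base point to $v$. Conjugating by the diagonal unitary $(\rho(k_v))_v$ replaces $s_{vw}$ by $k_vs_{vw}k_w^{-1}\in H_i$. So $\|T\|$ is at most the norm of the resulting matrix in the regular representation of $H_i\cong\pi_1(\Theta_i)$. That matrix is the Markov operator of the universal cover of $\Theta_i$, the $4$-regular tree. By Kesten's theorem, $\|T\|\leq\sqrt3/2$.

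The constant function $f$ with value $p\xi(1-p)$ satisfies $\|Tf-f\|\leq\eps|V|^{1/2}$. Hence $\|p\xi(1-p)\|\leq(1-\sqrt3/2)^{-1}\eps\leq8\eps$. By symmetry, $\|(1-p)\xi p\|\leq8\eps$.
\end{proof}

\begin{theorem}\label{thm.HT}
The free group $\F_2$ has an ergodic profinite action on a non-atomic space $(X,\mu)$ whose orbit equivalence relation $\cR$ has the following properties.
\begin{enumerate}
\item $\cR$ is rigid.
\item $\cR$ has the Haagerup property.
\item No pmp action whose orbits lie in $\cR$-classes is rigid.
\end{enumerate}
In particular, $\rL^\infty(X)\subset\rL\cR$ is an HT Cartan subalgebra whose equivalence relation is not generated by any rigid action.
\end{theorem}

\begin{proof}
It suffices to construct such an action of $\Lambda=F*\langle t\rangle$, where $\langle t\rangle\cong\Z$. Indeed, $\Lambda$ embeds into $\F_2$ with index $n=|S|$. The induced action of $\F_2$ is ergodic and profinite. Its orbit equivalence relation is the product of $\cR$ and the transitive relation on $n$ points, and this product inherits rigidity and the Haagerup property.

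\smallskip
{\it Construction.} We define finite transitive $\Lambda$-sets $X_k$, equivariant maps $X_{k+1}\to X_k$ and admissible graphs $\Theta_i$ by induction, starting from a one point set $X_0$ and $i_0=0$. Given $X_k$ and $i_k$, list all $F$-invariant subsets of $X_k$ as $B_i$, $i_k<i\leq i_{k+1}$. For these $i$, choose an admissible $\Theta_i$ such that $H_i$ acts trivially on $X_k$. We identify each $B_i$ with its preimages at later levels, and put
$$I_k(x)=\{i\leq i_{k+1}\mid x\in B_i\}\qquad\text{for}\;\;x\in X_k\;.$$
This finite set only depends on the $F$-orbit of $x$. We will construct $X_{k+1}$ so that for every $y\in X_{k+1}$, with image $x\in X_k$,
\begin{itemize}
\item[(a)] $N_{I_k(x)}$ fixes $y$;
\item[(b)] $Fy\cap t^{-1}Fty=\{y\}$.
\end{itemize}
By (a) at the previous step and the choice of the new graphs, $N_{I_k(x)}$ fixes $x$ for every $x\in X_k$.

Let $O\subset X_k$ be an $F$-orbit and $I$ the value of $I_k$ on $O$. By (S4), there is a finite index normal subgroup $N_O\lhd F$ that contains $N_I$, acts trivially on $O$, and contains no element of $F-N_I$ of length at most $k$. Let $\cG_k$ be the free product, over the unit space $X_k$, of the groupoids
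$$\bigsqcup_O\,(F/N_O)\ltimes O\qquad\text{and}\qquad\langle t\rangle\ltimes X_k\;.$$
It is a quotient of $\Lambda\ltimes X_k$. By the normal form theorem, a non-empty alternating product of non-units of the two factors is not a unit. Fix a base point in $X_k$ and let $G$ be its isotropy group in $\cG_k$. Then $G$ is a free product of finitely many finite groups and a finitely generated free group. So $G$ is residually finite.

Let $E$ be the set of non-unit loops of $\cG_k$ that are represented by a word of length at most $k$ in $S\cup\{t\}$, or by an element $g^{-1}t^{-1}ht$ with $g,h\in F$. The set $E$ is finite, because the groups $F/N_O$ are finite. Choose a finite index normal subgroup $G'\lhd G$ that contains no conjugate of an element of $E$. Let $X_{k+1}$ be the set of arrows of $\cG_k$ starting at the base point, modulo $G'$. It maps to $X_k$ by the range map, and $\Lambda$ acts transitively on it through $\cG_k$. No element of $E$ fixes a point of $X_{k+1}$.

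Property (a) is clear. To prove (b), assume that $gy=t^{-1}hty$ with $g,h\in F$. If $g$ gives a unit of $\cG_k$ at $x$, or if $h$ gives a unit at $tx$, this point equals $y$. Otherwise $g^{-1}t^{-1}ht$ gives an element of $E$ fixing $y$, which is impossible. This completes the induction.

\smallskip
{\it The orbits.} Let $X=\varprojlim X_k$ and put $I(x)=\{i\mid x\in B_i\}$. By (a), $N_{I(x)}$ fixes $x$. Conversely, consider a non-empty product $w=w_r\cdots w_1$ whose factors lie alternately in $F$ and in $\langle t\rangle-\{e\}$. Assume that every factor $w_j\in F$ lies outside $N_{I(w_{j-1}\cdots w_1x)}$. For $k$ larger than the length of this product, the choice of the $N_O$ shows that $w$ gives a non-unit of $\cG_k$ at $x_k$. This arrow either is not a loop or belongs to $E$. In both cases $wx\neq x$. We conclude the following for every $x\in X$.
\begin{itemize}
\item[(c)] The stabilizer of $x$ in $F$ equals $N_{I(x)}$. So the $F$-orbit of $x$ is a copy of $\Cay(\Gamma_{I(x)},S)$.
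\item[(d)] No simple cycle in the Schreier graph of $\Lambda x$ contains an edge labelled by $t$.
\end{itemize}
In particular $X$ is infinite, so that its invariant measure is non-atomic.

\smallskip
1.\ Write $M=\rL\cR$ and $A=\rL^\infty(X)$. Let $\xi$ be a vector in a Hilbert $M$-$M$-bimodule and put $\eps=\max_{s\in S\cup\{t\}}\|u_s\xi-\xi u_s\|$. The projection $1_{B_i}$ commutes with $u_g$ for all $g\in F$. By (c), the group $H_i$ fixes every point of $B_i$. By (c) and Lemma \ref{lem.walls}.1, an element of $H_i-\{e\}$ fixes no point outside $B_i$. So Lemma \ref{lem.gap} applies to $1_{B_i}$ for every $i$.

The sets $B_i$ form a Boolean algebra. Hence the unitaries $1-2\cdot1_{B_i}$ form a group $\cU$, and $\|v\xi-\xi v\|\leq32\eps$ for all $v\in\cU$. By (b), the abelian group $\cU\cdot u_t^*\,\cU u_t$ generates $A$. Each of its elements $w$ satisfies $\|w\xi w^*-\xi\|\leq66\eps$. Since $P_A\xi$ lies in the closed convex hull of the vectors $w\xi w^*$, we get
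$$\|\xi-P_A\xi\|\leq66\max_{s\in S\cup\{t\}}\|u_s\xi-\xi u_s\|\;.$$
So $\cR$ is rigid.

2.\ By (c) and (d), the Schreier graph of an $\cR$-class consists of copies of the graphs $\Cay(\Gamma_I,S)$, joined by separating edges labelled by $t$. As its walls, take the walls of these copies and the individual edges labelled by $t$. Closed paths cross each wall an even number of times. For $(x,y)\in\cR$, let $\psi(x,y)$ be the number of walls that a path from $x$ to $y$ crosses an odd number of times. Then $\psi$ is conditionally of negative type on every class. It is Borel, because membership of a common wall is witnessed by a finite chain, which involves only finitely many indices $i$.

The number $\psi(x,y)$ is the sum of the contributions of the copies and of the $t$-edges met by a geodesic from $x$ to $y$. By Lemma \ref{lem.walls}.2, $\psi(x,y)\leq r$ implies that this geodesic has length at most $(2D(r)+1)r$. So $\{\psi\leq r\}$ has finite measure in $\cR$, and the functions $\varphi_n=\exp(-\psi/n)$ give the Haagerup property.

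3.\ This follows from Lemma \ref{lem.prof}.
\end{proof}

\section*{Concluding remarks}

{\bf 1)\ } One might try to repair Ioana's criterion by only allowing measures $\nu_n$ that are concentrated on pairs of points with the same stabilizer. This does not work either. In Theorem \ref{thm.T}, the stabilizer of $x\in X_J$ determines $x$, because its intersection with $G_i$ determines the $i$-th coordinate. So no such measures exist off the diagonal, whatever $J$ is. Nevertheless, $\cR_J$ is not rigid when $\sum_{i\in J}1/n_i=\infty$. We do not know an ergodic theoretic criterion that is valid for all equivalence relations.

{\bf 2)\ } In both theorems, the rigidity of $A=\rL^\infty(X)$ does not come from the relative property (T) of a pair of groups $H<G$, with $G$ a countable subgroup of the normalizer of $A$, $H\subset\cU(A)$ and $H''$ diffuse. Indeed, every element of $G$ has the form $au_\theta$ with $a\in\cU(A)$ and $\theta\in[\cR]$. Let it act on $\rL^2(X\times X)$ by $f\mapsto(a\otimes\overline a)\cdot(f\circ(\theta\times\theta)^{-1})$. The vectors $\xi_k$ of Lemma \ref{lem.prof} are almost invariant for this representation, while there are no non-zero $H$-invariant vectors.

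{\bf 3)\ } By \cite{IV10}, rigid ergodic actions need not be strongly ergodic. The relation in Theorem \ref{thm.HT} can also be chosen not strongly ergodic. The exponent sum of $t$ is well defined on $\cG_k$, and we may require that it is divisible by $2k+2$ on $G'$. Then $X_{k+1}$ maps equivariantly onto $\Z/(2k+2)\Z$. The preimages of $\{0,\ldots,k\}$ have measure $1/2$ and are asymptotically invariant.

{\bf 4)\ } For infinite $I$, the Cayley graph of $\Gamma_I$ contains isometric copies of $4$-regular graphs of unbounded girth. So $\Gamma_I$ is not exact \cite{Wil11}. These graphs are what makes Lemma \ref{lem.gap} work. We do not know whether Theorem \ref{thm.HT} has an analogue in which almost all orbits have Yu's property A.

\end{document}
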